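# A Simple Quantum Algorithm for Bounded Edit Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibney, Jin, Kociumaka, and Thankachan [SODA 2024] showed that a quantum algorithm can compute the edit distance $k$ of two strings of length at most $n$, and an optimal sequence of edits, with $\tilde O(\sqrt{n+nk})$ queries in $\tilde O(\sqrt{n+nk}+k^2)$ time. Their proof rests on a quantum algorithm for Lempel–Ziv factorization and on a recursion whose calls are guessed, metered, paused, and sometimes discarded.

We prove the same theorem, in the same model, using only Grover search, the Landau–Vishkin algorithm, and Karp–Rabin fingerprints. Our recursion halves the edit budget instead of the string, so every call knows its budget and none is discarded. The only compression we need is greedy parsing with a short sliding window, which takes one sort and one binary search per phrase. An independent final section gives a short proof of their Lempel–Ziv theorem as well.

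## 1 Introduction

The edit distance $\mathsf{ed}(X,Y)$ is the least number of insertions, deletions, and substitutions that turn $X$ into $Y$. For strings of length at most $n$ at distance $k$, it has been computable in $O(n+k^2)$ time since the 1980s [Mye86, LV88]. A quantum algorithm need not read the whole input, but it needs $\Omega(\sqrt{nk})$ queries even to count the ones in a binary string of weight $k$ [BBC+01]. Gibney, Jin, Kociumaka, and Thankachan matched this bound, and their result has since been used in quantum approximate pattern matching [KNW25]. Throughout, $\tilde O(\cdot)$ hides factors polylogarithmic in $n$.

**Theorem 1.1 (Bounded Edit Distance [GJKT24]).** *Given oracle access to $X,Y\in\Sigma^{\le n}$, a quantum algorithm can, with high probability, find $k=\mathsf{ed}(X,Y)$ and a sequence of $k$ edits turning $X$ into $Y$, using $\tilde O(\sqrt{n+nk})$ queries and $\tilde O(\sqrt{n+nk}+k^2)$ time.*

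Our contribution is a simpler proof. We keep the structural idea of [GJKT24], found concurrently by Cassis, Kociumaka, and Wellnitz [CKW23] and rooted in [KPS21]. Two cheap alignments can avoid each other only where the strings are compressible. A position can therefore be aligned optimally by examining its compressible surroundings. We replace the two difficult parts of the proof.

The first is the recursion. The algorithm of [GJKT24] cuts $X$ in the middle without knowing how the edits divide between the halves. It has to guess budgets, retest its cuts, and suspend and abort recursive calls under a scheduler with two kinds of tokens. In the classical setting, Gorbachev and Kociumaka [GK25] avoid such guessing by starting from an approximately optimal alignment, which is not given to us. We instead ask how far one can get with $c$ edits, and we cut just after the point where half of this budget runs out. Cutting at the middle edit goes back to Myers' linear-space algorithm [Mye86]. Here, the first recursive call locates the cut, and the second call receives an exact budget.

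The second is compression. To learn the surroundings of a position, [GJKT24] invokes its other main result.

**Theorem 1.2 (LZ77 Factorization [GJKT24]).** *Given oracle access to $X\in\Sigma^n$, a quantum algorithm can, with high probability, compute the LZ77 factorization of $X$ in $\tilde O(\sqrt{nz})$ queries and time, where $z$ is the number of phrases.*

Its proof introduces a variant of LZ-End parsing and adapts the size bound of Kempa and Saha [KS22] to it. Applying it to edit distance further requires data structures for compressed strings and bounds on how LZ77 behaves under reversal and edits.

Our proof of Theorem 1.1 uses none of this. As observed in [CKW23], the repetitions forced by alignments of cost $c$ refer back only $O(c)$ positions. We can afford $\tilde O(c)$ classical time per phrase, so we can list and sort all possible sources.

Sections 2 and 4 contain the whole proof of Theorem 1.1. Section 5, which that proof does not use, proves Theorem 1.2 without LZ-End.

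## 2 Preliminaries

The alphabet consists of integers bounded by $n^{O(1)}$. We write $S(i..j]=S[i+1]\cdots S[j]$. The infinite repetition of $U$ is $U^\infty$, and $\mathrm{lcp}(U,V)$ is the length of the longest common prefix of $U$ and $V$.

**Quantum Algorithms.** The model is that of [GJKT24]: an oracle $|i,b\rangle\mapsto|i,b\oplus X[i]\rangle$ for each input string, quantum subroutines on $O(\log n)$ qubits, and classical random-access memory. No QRAM is used. Time counts queries, gates, and classical operations.

Call a string *accessible* if its $i$th character can be computed from $i$ by $O(1)$ queries and arithmetic operations. Taking a fragment, reversing, repeating, and padding all preserve accessibility.

Grover search [Gro96] tests whether the length-$t$ prefixes of two accessible strings are equal in $\tilde O(\sqrt t)$ time. Exponential search on $t$ gives the following.

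**Fact 2.1.** *For accessible strings $U,V$, the value $\ell=\mathrm{lcp}(U,V)$ and the lexicographic order of $U$ and $V$ can be found in $\tilde O(\sqrt{\ell+1})$ queries and time.*

**Fingerprints.** The Karp–Rabin fingerprint [KR87] of $S$ is $\varphi(S)=\sum_i S[i]\beta^{i-1}\bmod q$, for a large prime $q=n^{O(1)}$ and a random nonzero $\beta$. Distinct strings of the same length $\ell$ collide with probability at most $\ell/(q-1)$. Moreover, $\varphi(UV)=\varphi(U)+\beta^{|U|}\varphi(V)$.

Call a string *indexed* if the fingerprint of any prefix is available classically in $\tilde O(1)$ time. The identity above has these standard consequences:

- An explicitly stored string can be indexed in near-linear time.
- If $U$ is indexed, then so are its fragments and, by repeated squaring, the prefixes of $U^\infty$ of length $O(n)$.
- A concatenation of $t$ indexed strings can be indexed in $\tilde O(t)$ time.
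- The lcp and the order of two indexed strings can be found in $\tilde O(1)$ time by binary search.

An error-free run of our algorithms makes $n^{O(1)}$ Grover searches and fingerprint comparisons. We repeat each search $O(\log n)$ times and take $q$ large enough. By a union bound, all answers are then correct with high probability, and we assume this from now on.

**Edit Distance and Alignments.** The *alignment graph* of $X$ and $Y$ has a vertex $(x,y)$ for every *column* $0\le x\le|X|$ and *row* $0\le y\le|Y|$. Edges enter $(x,y)$ from $(x-1,y)$, $(x,y-1)$, and $(x-1,y-1)$. The last edge is *free* if $X[x]=Y[y]$. All other edges cost 1 and are called *edits*. The distance from $(0,0)$ to $(|X|,|Y|)$ is $\mathsf{ed}(X,Y)$.

**Definition 2.2.** A *$c$-path* starts at $(0,0)$ and has cost at most $c$. A *cheapest path to column $t$* has minimum cost among all paths from $(0,0)$ ending in that column. We write $\mathrm{reach}(c)$ for the largest column visited by a $c$-path. A *best $c$-path* is a cheapest path to column $\mathrm{reach}(c)$.

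Every vertex of a $c$-path satisfies $|x-y|\le c$. We write $P|_s$ for the prefix of $P$ ending at its first vertex in column $s$. A $c$-path is stored as its endpoint and its list of edits, so it can be cut, shifted, or concatenated in $O(c+1)$ time.

The Landau–Vishkin algorithm finds, for every $e\le c$ and every diagonal, the last vertex of that diagonal reachable with cost at most $e$. Take the largest column in this table, take the least $e$ attaining it, and trace back. This gives the following.

**Fact 2.3 ([LV88]).** *A best $c$-path for two finite strings can be computed using $O((c+1)^2)$ time and lcp computations on their suffixes. For indexed strings, this takes $\tilde O((c+1)^2)$ time and no queries.*

## 3 Technical Overview

To find a best $c$-path, we first find a best $\lfloor c/2\rfloor$-path recursively. One more deletion turns it into a cheapest path $A$ to some column $m$. Every path to that column costs more than $c/2$.

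The path $A$ may have made choices that are bad in the long run. However, it can be *repaired* locally. We learn both strings to the left and to the right of $m$, for $O(c)$ phrases in each direction. Any two $c$-paths that cross one of these two windows meet inside it. Because of the left window, we may keep $A$ until it enters that window. Because of the right window, nothing beyond it affects how we should reach column $m$. Running Landau–Vishkin on the two windows thus yields the part of a best $c$-path up to column $m$.

Less than half of the budget remains, and a second recursive call finishes the path. The two calls divide both the budget and the traversed columns between them. By Cauchy–Schwarz, each level of the recursion uses $\tilde O(\sqrt{nc})$ queries.

## 4 Quantum Algorithm for Bounded Edit Distance

In all lemmas of this section, $X$ and $Y$ are accessible, $|X|$ and $c$ are $O(n)$, and $Y$ is infinite. We arrange the last condition by padding.

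### 4.1 Recursive Algorithm

The following lemma is proved in Section 4.2.

**Lemma 4.1 (Repairing a path).** *Let $c\ge1$ and $r=\mathrm{reach}(c)$. Given $c$ and a cheapest path $A$ to a column $m\in[1..r]$, we can compute a prefix of a best $c$-path that ends in column $m$. This takes $\tilde O(\sqrt{cr}+c)$ queries and $\tilde O(\sqrt{cr}+c^2)$ time, and $r$ need not be known.*

> **Algorithm 1:** $\mathsf{Best}(X,Y,c)$
>
> 1. If $c=0$, find $\ell=\mathrm{lcp}(X,Y)$ by Fact 2.1 and return the free path to $(\ell,\ell)$.
> 2. Let $A=\mathsf{Best}(X,Y,\lfloor c/2\rfloor)$. If $A$ ends in column $|X|$, return $A$.
> 3. Extend $A$ by a deletion into the next column, $m$.
> 4. Apply Lemma 4.1 to $A$, obtaining a path $P$ that ends at some vertex $(m,y)$.
> 5. Return $P$ followed by $\mathsf{Best}\big(X(m..|X|],\,Y(y..\infty),\,c-\mathrm{cost}(P)\big)$, shifted to start at $(m,y)$.

**Lemma 4.2.** *Algorithm 1 returns a best $c$-path. With $r=\mathrm{reach}(c)$, it uses $\tilde O(\sqrt{(c+1)(r+1)}+c)$ queries and $\tilde O(\sqrt{(c+1)(r+1)}+c^2)$ time.*

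*Proof.* We prove correctness by induction on $c$. The paths returned in Lines 1 and 2 are clearly best. In Line 3, we have $m=\mathrm{reach}(\lfloor c/2\rfloor)+1$, so every path to column $m$ costs at least $\lfloor c/2\rfloor+1$. The extended path $A$ costs at most $\lfloor c/2\rfloor+1\le c$. Hence it is cheapest, $m\le r$, and Lemma 4.1 applies.

The budget in Line 5 is therefore between $0$ and $c-\lfloor c/2\rfloor-1$. By induction, that call extends $P$ as far as the remaining budget allows, and as cheaply as possible. Since some extension of $P$ is a best $c$-path, so is the returned one.

For the complexity, let $c_1,c_2$ be the budgets of the two recursive calls, and let $r_1=m-1$ and $r_2=r-m$ be their reaches. Then
$$c_1,c_2\le c/2,\qquad (c_1+1)+(c_2+1)\le c+1,\qquad (r_1+1)+(r_2+1)=r+1.$$
A call returning in Line 2 has just one child, with $c_1\le c/2$ and $r_1=r$. Thus there are $O(\log n)$ levels, and the calls on each level satisfy $\sum_i(c_i+1)\le c+1$ and $\sum_i(r_i+1)\le r+1$.

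By Fact 2.1 and Lemma 4.1, the work of each call outside its children obeys the claimed bounds for its own $c_i$ and $r_i$. So does the work of a whole level for $c$ and $r$, because
$$\sum_i\sqrt{(c_i+1)(r_i+1)}\le\sqrt{(c+1)(r+1)},\qquad \sum_i c_i\le c,\qquad \sum_i c_i^2\le c^2.\qquad\square$$

*Proof of Theorem 1.1.* Let $\#$ be a new character, and put $X'=X\#^{n+1}$ and $Y'=Y\#^\infty$. Run $\mathsf{Best}(X',Y',c)$ for $c=0,1,2,4,\dots$ until the returned path $P$ ends in column $|X'|$.

An optimal alignment of $X$ and $Y$, followed by free edges, reaches that column at cost $k$. Hence we stop with $c\le2k$, and $\mathrm{cost}(P)\le k$. As $k\le n$, Lemma 4.2 gives the claimed bounds.

Since $\mathrm{cost}(P)\le n$, the path $P$ matches some $\#$ of $X'$, so it ends in a row beyond $|Y|$. Map each of its vertices $(x,y)$ to $(\min(x,|X|),\min(y,|Y|))$. Every edge becomes an edge or a point, and every free edge becomes a free edge or a point. The image is a path from $(0,0)$ to $(|X|,|Y|)$ of cost at most $k$, and thus exactly $k$. We output its edits. $\square$

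### 4.2 Repairing a Path

Fix $c\ge1$. A *phrase* of a string $S$ is a nonempty fragment $S(i..j]$ that is a single character or equals $S(i-p..j-p]$ for some $1\le p\le\min(i,2c)$. This is Lempel–Ziv parsing with a sliding window [ZL77]. Let $z_c(S)$ be the least number of phrases that partition $S$.

A *description* of a string expresses it as a concatenation of $O(c)$ pieces. Each piece is a prefix of some $U^\infty$ with $|U|\le2c$, and is stored as $U$ together with its length. In $\tilde O(c^2)$ time, we can reverse a description, restrict it to a fragment, concatenate two descriptions, or index the described string.

**Lemma 4.3 (Learning a compressible prefix).** *Given an accessible string $S$ of length $O(n)$, we can compute a description of its longest prefix $S'$ with $z_c(S')\le10c$, using $\tilde O(\sqrt{c|S|})$ queries and $\tilde O(\sqrt{c|S|}+c^2)$ time. If $S'\ne S$, then $z_c(S')=10c$.*

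*Proof.* The last claim holds because a single character is a phrase. Nonempty suffixes of phrases are phrases, so greedy parsing is optimal. We therefore take the longest next phrase $10c$ times, or until $S$ ends.

Suppose that $S(0..i]$ is parsed and its last $\min(i,2c)$ characters are stored explicitly. Let $R=S(i..|S|]$. For $1\le p\le\min(i,2c)$, let $W_p$ be the length-$|R|$ prefix of $S(i-p..i]^\infty$. We have $S(i..j]=S(i-p..j-p]$ exactly when $S(i..j]$ is a prefix of $W_p$. The next phrase thus has length
$$\ell=\max\big(1,\ \max_p\mathrm{lcp}(R,W_p)\big).$$

Index the stored characters, which indexes every $W_p$, and sort the strings $W_p$. This takes $\tilde O(c)$ time and no queries. Then locate $R$ in the sorted list by binary search. Every $W_p$ is accessible, so each comparison costs $\tilde O(\sqrt\ell)$ by Fact 2.1.

The largest lcp is attained by a neighbor of $R$ in the sorted order. This gives $\ell$ and the next piece of the description. If no $W_p$ has positive lcp with $R$, we query $S[i+1]$ instead. We update the stored characters from the new piece in $O(c)$ time.

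There are at most $10c$ phrases, of total length at most $|S|$. Hence $\sum\sqrt\ell\le\sqrt{10c|S|}$. $\square$

Call an interval of columns $[s..t]$ a *bottleneck* if every two $c$-paths that visit column $t$ share a vertex in columns $[s..t]$. Since all $c$-paths start at $(0,0)$, every interval $[0..t]$ is a bottleneck. The next lemma is a version of the disjoint-alignment lemmas of [KPS21, CKW23, GJKT24].

**Lemma 4.4 (Incompressible windows are bottlenecks).** *Let $S$ be $X(s..t]$, $Y(s..t]$, or the reverse of either. If $z_c(S)\ge10c$, then $[s..t]$ is a bottleneck.*

*Proof.* Note that $t-s\ge10c$. Suppose that $[s..t]$ is not a bottleneck. Then the square $[s..t]^2$ contains two vertex-disjoint paths of cost at most $c$. Both stay in the band $|x-y|\le c$, and both visit every row and every column in $[s+c..t-c]$. These properties survive transposing the square, which swaps the two strings. They also survive rotating it by a half-turn, which reverses the strings. We may therefore assume that $S=Y(s..t]$.

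Restrict both paths to columns $[s+c..t-c]$. The graph is planar, so the paths cannot cross. One of them, $Q$, has larger rows than the other, $P$, in every column.

Call a maximal interval $[x..x']$ with $x<x'$ a *stretch* if each of the two paths goes from column $x$ to column $x'$ along consecutive free edges. Consecutive stretches are separated by an edit of $P$ or $Q$, so there are at most $2c+1$ stretches.

On a stretch, $Q$ matches $X(x..x']$ with some $Y(y..y']$. The path $P$ matches the same fragment with $Y(y-p..y'-p]$, where $1\le p\le2c$ and $y-p\ge s$. Hence $Y(y..y']$ is a phrase of $S$.

We make every other character of $S$ a phrase of its own. An edge of $Q$ outside the stretches is an edit, or joins the same two columns as an edit of $P$. Such edges consume at most $2c$ characters. Finally, $Q$ starts in a row at most $s+2c$ and ends in a row at least $t-2c$, so it misses at most $4c$ characters. Altogether,
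$$z_c(S)\le(2c+1)+2c+4c<10c,$$
a contradiction. $\square$

**Lemma 4.5 (Splicing).** *Let $[s..t]$ be a bottleneck, let $P$ be a cheapest path to column $t$, and let $t\le t'\le\mathrm{reach}(c)$. Then some cheapest path to column $t'$ starts with $P|_s$.*

*Proof.* Let $Q$ be a cheapest path to column $t'$. Both $P$ and $Q$ are $c$-paths visiting column $t$, so they share a vertex $v$ in a column at least $s$. The prefix of $P$ ending at $v$ is a shortest path to $v$. Substitute it for the corresponding prefix of $Q$. $\square$

*Proof of Lemma 4.1.* We use a horizon $h$, initially $2m$, to avoid reading far beyond the unknown column $r$.

1. **Learn the windows.** Apply Lemma 4.3 to the reverses of $X(0..m]$ and $Y(0..m]$, and let $m-a$ be the smaller of the two lengths returned. With $h'=\min(h,|X|)$, apply it to $X(m..h']$ and $Y(m..h']$, and let $b-m$ be the smaller length. We now have descriptions of $X(a..b]$ and $Y(a..b]$.

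2. **Align them classically.** Let $(a,y)$ be the endpoint of $A|_a$. Since $|y-a|\le c$, querying at most $2c$ more characters gives a description of $Y(y..b+c]$. Index this string and $X(a..b]$. Apply Fact 2.3 to $X(a..b]$ and $Y(y..b+c]$ with budget $c-\mathrm{cost}(A|_a)$. Let $B$ be $A|_a$ followed by the resulting path.

3. **Check the horizon.** If $B$ ends in column $h$, double $h$ and go back to Step 1. Otherwise, return $B|_m$.

The interval $[a..m]$ is a bottleneck: either $a=0$, or Lemmas 4.3 and 4.4 apply. Likewise, $[m..b]$ is a bottleneck unless $b=h'$.

Step 2 optimizes over all $c$-paths that start with $A|_a$ and end in a column at most $b$, since such paths never pass row $b+c$. None of them passes column $\min(b,r)$. By Lemma 4.5 applied to $[a..m]$ and $A$, one of them is a cheapest path to that column. Hence $B$ is a cheapest path to column $\min(b,r)$.

Consider the last iteration. If $r\le b$, then $B$ is itself a best $c$-path. Otherwise, $B$ ends in column $b$, where $b<h$ and $b<r\le|X|$. Thus $b\ne h'$, and $[m..b]$ is a bottleneck. Lemma 4.5, applied to $[m..b]$ and $B$ with $t'=r$, shows that some best $c$-path starts with $B|_m$. The output is correct in both cases.

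We double $h$ only when a $c$-path reaches column $h$, so $h\le2r$ throughout. There are $O(\log n)$ iterations, each using $\tilde O(\sqrt{cr}+c)$ queries and $\tilde O(\sqrt{cr}+c^2)$ time. $\square$

This completes the proof of Theorem 1.1.

## 5 Quantum Algorithm for Lempel–Ziv Factorization

In this section, a phrase is a single character or any fragment that also occurs starting further left. The LZ77 factorization is the greedy partition into such phrases, and no partition has fewer. We use two classical data structures, both also used in [GJKT24].

- **Dynamic lcp [NII+16].** A string of length at most $n$ can be maintained under appending a character or a copy of one of its fragments, with lcp queries between its suffixes, in $\tilde O(1)$ time per operation.
- **Leftmost occurrences [KK22, Theorem 6.11 of the full version].** Given a partition of $X$ into $N$ phrases with their sources, one can build in $\tilde O(N)$ time a structure that finds the leftmost occurrence of any fragment in $\tilde O(1)$ time.

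With one binary search per phrase, the second structure converts any such partition into the LZ77 factorization in $\tilde O(N)$ time. It therefore suffices to build $X$ inside the first structure in $\tilde O(\sqrt{nz})$ time.

Like [GJKT24], we sample every $\tau$th position and search a sorted list using Fact 2.1. The difficulty is to find the best of $\tau$ shifts without making $\tau$ quantum searches. We try the shifts in random order and search only after a classical test guarantees an improvement, as in Chan's optimization technique [Cha99].

*Proof of Theorem 1.2.* We maintain a known prefix $X(0..f]$ and stop as soon as $f=n$. A *round* starting with $f=i$ proceeds as follows.

1. Extend a lexicographically ordered search tree $D$ so that it holds the empty string and all fragments $X(j..j+2^e]$ with $\tau\mid j$ and $j+2^e\le i$.
2. Query and append the next $\tau$ characters.
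3. Go through $h\in[i..i+\tau)$ in random order. Define $g(h)=h+\max_{W\in D}\mathrm{lcp}(X(h..n],W)$.
   - Test whether $g(h)\ge f$. This asks whether the known fragment $X(h..f]$ is a prefix of a member of $D$, which takes $\tilde O(1)$ time.
   - If so, find $g(h)$ and a maximizing $W$ by binary search with Fact 2.1. Append $X(f..g(h)]$ by copying it from $W$. Then query and append one more character.

*Cost of the rounds.* Once $h$ has been processed, $f>g(h)$. A test therefore succeeds only if $g(h)$ exceeds all earlier values in the round. A randomly ordered sequence of at most $n$ numbers has $O(\log n)$ such records with high probability. Hence Steps 2 and 3 take $\tilde O(\tau+\sqrt\Delta)$ time in a round that advances $f$ by $\Delta$. All executions of Step 1 together take $\tilde O(n/\tau)$ time. By Cauchy–Schwarz, the first $R$ rounds take $\tilde O(n/\tau+R\tau+\sqrt{nR})$ time.

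*Number of rounds.* Suppose that a round starts at $i$ with $s<i<t$, where $X(s..t]$ is an LZ77 phrase. Let $L=\min(i-s,\,t-i)$. We claim that $\Delta\ge L/2$. This follows from Step 2 if $L\le\tau$, so assume that $L>\tau$.

The phrase equals $X(s-p..t-p]$ for some $p\ge1$. Shift $X(i..i+L]$ left by $p$ repeatedly, for as long as it lies within the phrase. We obtain an equal fragment $X(j..j+L]$ with $j<s$, and hence $j+L\le i$. Choose $u\in[0..\tau)$ with $\tau\mid j+u$. Then $D$ contains a prefix of $X(j+u..j+L]$ of at least half its length. Thus $g(i+u)\ge i+L/2$, which proves the claim.

Each such round multiplies $i-s$ by at least $3/2$ or at least halves $t-i$. So $O(\log n)$ rounds start in each LZ77 phrase, and there are $O(z\log n)$ rounds for every choice of $\tau$.

Finally, for $R=1,2,4,\dots$, start afresh and run at most $R$ rounds with $\tau=\lceil\sqrt{n/R}\rceil$. An attempt takes $\tilde O(\sqrt{nR}+R)$ time, and some attempt with $R=O(z\log n)$ finishes. The total time is $\tilde O(\sqrt{nz})$. $\square$
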